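\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof for the Running Time of\\ Hypergraph Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{$K_k^r$-bootstrap process}, an $r$-uniform hypergraph grows in rounds: an $r$-set is added as soon as it is the only missing hyperedge on some set of $k$ vertices. For $r\geq3$, Noel and Ranganathan~[Electron. J. Combin. 30(2) (2023), Paper No. 2.46] proved that the maximum running time on $n$ vertices is $\Theta(n^r)$ if $k\geq r+2$ and $\Omega(n^{r-1})$ if $k=r+1$. The latter bound was raised to $\Theta(n^r)$ by Hartarsky and Lichev and, independently, by Espuny D\'iaz, Janzer, Kronenberg and Lada. We give one short, self-contained proof of all of these results. The initial hypergraph consists of $r$-cliques of a graph, which confines the process to the cliques of that graph. The graph is built by an induction whose base case is a path.
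\end{abstract}

\section{Introduction}

Bootstrap percolation was introduced by Chalupa, Leath and Reich~\cite{CLR} as a model of magnetic systems, and the name now covers many processes in which an infection spreads by a local rule. This paper concerns a version in which the infected objects are hyperedges. It goes back to the work of Bollob\'as~\cite{Bol} on weak saturation; see~\cite{FMS} for a recent survey.

Fix $k>r\geq2$ and let $K_k^r$ be the complete $r$-uniform hypergraph on $k$ vertices. Following~\cite{NR}, call a set of $k$ vertices \emph{susceptible} to an $r$-uniform hypergraph $H$ if exactly one of its $r$-subsets is not a hyperedge of $H$. The \emph{$K_k^r$-bootstrap process} with \emph{initial infection} $H_0$ is the sequence $H_0,H_1,\dots$ in which $H_{t+1}$ arises from $H_t$ by adding the missing $r$-subset of every set that is susceptible to $H_t$. Its \emph{running time} is the least $t$ with $H_{t+1}=H_t$. We write $M_k^r(n)$ for the largest running time of an initial infection on $n$ vertices. No $r$-set is added twice, so $M_k^r(n)\leq\binom{n}{r}$.

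For graphs, this upper bound can be far from the truth. One has $M_3^2(n)=\lceil\log_2(n-1)\rceil$, and Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Mat} showed that $M_4^2(n)=n-3$. Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} proved that $M_k^2(n)=\Theta(n^2)$ for $k\geq6$ and that $M_5^2(n)\geq n^{2-o(1)}$. The first results for higher uniformity are due to Noel and Ranganathan.

\begin{theorem}[Noel and Ranganathan~\cite{NR}]
\label{th:NR}
Let $r\geq3$. Then $M_{r+1}^r(n)=\Omega(n^{r-1})$, and $M_k^r(n)=\Theta(n^r)$ for every fixed $k\geq r+2$.
\end{theorem}

Two groups independently closed the gap in the case $k=r+1$.

\begin{theorem}[Hartarsky and Lichev~\cite{HL}, Espuny D\'iaz et al.~\cite{EJKL}]
\label{th:HL}
For every fixed $r\geq3$, we have $M_{r+1}^r(n)=\Theta(n^r)$.
\end{theorem}

All three proofs begin with an explicit $3$-uniform construction, follow the process on it by a case analysis, and then raise the uniformity one step at a time. Noel and Ranganathan use separate constructions for $K_4^3$ and $K_5^3$, together with lemmas for reversing a process and for stepping it up. Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL} feed a slower construction for $K_4^3$ into the same step up lemma. Hartarsky and Lichev~\cite{HL} start from a spiral on two paths, and their induction keeps control of the process run forwards, run backwards, and run without its first hyperedge.

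We give a proof which needs no $3$-uniform base construction and analyzes the process only once. It yields the following bound, which contains Theorems~\ref{th:NR} and~\ref{th:HL}.

\begin{theorem}
\label{th:main}
Let $r\geq3$ and $n\geq k\geq r+1$. Then
\[M_k^r(n)\geq 2\left\lceil\frac{n-k+2}{2r}\right\rceil^r-2.\]
In particular, $M_k^r(n)=\Theta(n^r)$ for all fixed $r\geq3$ and $k\geq r+1$.
\end{theorem}

The idea is to construct a graph instead of a hypergraph. We infect all $r$-cliques of a graph, apart from those in one long sequence. For $r\geq3$, every susceptible set is then a clique of the graph, and so it is enough to list the large cliques. The resulting statement about graphs does not mention the process, and it is also true for $r=1$ and $r=2$. It can therefore be proved by an induction which starts from a path.

Several ingredients come from earlier work. Forcing the infection along a chain of cliques is the method of~\cite{BPRS,Mat,BKPS}, and increasing $k$ by adding dominating vertices appears in~\cite{BKPS,NR}. Gaining a factor of $n$ by running through a sequence alternately forwards and backwards is due to Noel and Ranganathan~\cite{NR}. The closest work is that of Hartarsky and Lichev~\cite{HL}: our inductive step is a graph version of their gluing along a path of new vertices, and their construction gives asymptotically the same constant as Theorem~\ref{th:main}. The fact that the process never covers a new pair of vertices is used in~\cite{NR,HL,EJKL} to exclude some of the cases. Our contribution is the passage to graphs, after which this fact excludes every unwanted infection and the base case becomes trivial.

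In Section~\ref{sec:prelim}, we reduce Theorem~\ref{th:main} to finding a graph with a long ``track.'' Section~\ref{sec:track} constructs such a graph and finishes the proof. Neither section relies on any outside result. Section~\ref{sec:open} contains an open problem.

\section{Preliminaries}
\label{sec:prelim}

A \emph{clique} of a graph is a set of pairwise adjacent vertices, not necessarily maximal, and an \emph{$r$-clique} is a clique of size $r$. The assumption $r\geq3$ enters the proof only through the next observation.

\begin{observation}
\label{obs:clique}
Let $k>r\geq3$, let $G$ be a graph, and let $H$ be an $r$-uniform hypergraph on $V(G)$ whose hyperedges are all cliques of $G$. Then every $k$-set which is susceptible to $H$ is a clique of $G$.
\end{observation}

\begin{proof}
Any two vertices of a susceptible $k$-set lie together in $\binom{k-2}{r-2}\geq2$ of its $r$-subsets. At least one of these is a hyperedge of $H$, so the two vertices are adjacent in $G$.
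\end{proof}

We will use graphs whose large cliques are lined up one after another.

\begin{definition}
\label{defn:track}
Let $r\geq1$. A sequence $(e_0,\dots,e_T)$ of distinct $r$-cliques of a graph $G$ is an \emph{$r$-track} of $G$ if the sets $Q_s:=e_{s-1}\cup e_s$, for $1\leq s\leq T$, have size $r+1$ and satisfy the following:
\begin{enumerate}
\item[(a)] the cliques of $G$ with more than $r$ vertices are exactly $Q_1,\dots,Q_T$, and
\item[(b)] $Q_s$ contains no term of the sequence other than $e_{s-1}$ and $e_s$.
\end{enumerate}
\end{definition}

An infection placed at the start of a track moves along it one term at a time.

\begin{lemma}
\label{lem:reduction}
Let $k>r\geq3$. If a graph $G$ has an $r$-track $(e_0,\dots,e_T)$, then $M_k^r(n)\geq T$ for every $n\geq|V(G)|+k-r-1$.
\end{lemma}

\begin{proof}
Add to $G$ a clique $W$ of $k-r-1$ new vertices, each joined to all of $V(G)$, and then add isolated vertices to obtain a graph $G^*$ on $n$ vertices. A $k$-clique of $G^*$ has at least $r+1$ vertices in $V(G)$. So, by (a), the $k$-cliques of $G^*$ are exactly the sets $Q_s\cup W$ for $1\leq s\leq T$.

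For $0\leq t\leq T$, let $H_t$ be the hypergraph on $V(G^*)$ consisting of all $r$-cliques of $G^*$ except $e_{t+1},\dots,e_T$. By Observation~\ref{obs:clique}, a $k$-set susceptible to $H_t$ must be one of the sets $Q_s\cup W$. By (b), the $r$-subsets of $Q_s\cup W$ missing from $H_t$ are those of $e_{s-1}$ and $e_s$ whose index exceeds $t$. There are none if $s\leq t$, there are two if $s\geq t+2$, and there is exactly one, namely $e_{t+1}$, if $s=t+1$.

Hence one step of the process turns $H_t$ into $H_{t+1}$ for every $t<T$, and leaves $H_T$ unchanged. The running time of $H_0$ is therefore $T$.
\end{proof}

\section{Laying the Track}
\label{sec:track}

It remains to fit a long track into a small graph. Each step of the induction below adds one path to the graph and multiplies the length of the track by about $m$.

\begin{lemma}
\label{lem:track}
For all $r,m\geq1$, there is a graph on $r(2m-1)$ vertices which has an $r$-track with $2m^r-1$ terms.
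\end{lemma}

\begin{proof}
We fix $m$ and use induction on $r$. For $r=1$, take a path on $2m-1$ vertices and list its vertices in order, as singletons.

Now let $G$ be a graph on $r(2m-1)$ vertices with an $r$-track $(e_0,\dots,e_T)$, where $T+1=2m^r-1$. Put $f_j:=e_T$ for odd $j$ and $f_j:=e_0$ for even $j$. Form $G'$ from $G$ by adding a path
\[u_1\,w_1\,u_2\,w_2\,\cdots\,w_{m-1}\,u_m\]
on $2m-1$ new vertices, joining each $u_j$ to every vertex of $G$, and joining each $w_j$ to the $r$ vertices of $f_j$. Then $G'$ has $(r+1)(2m-1)$ vertices.

For $1\leq j\leq m$, let the \emph{$j$th block} be the list of the sets $e_t\cup\{u_j\}$ for $0\leq t\leq T$, with $t$ increasing if $j$ is odd and decreasing if $j$ is even. Write the $m$ blocks in order, and insert $f_j\cup\{w_j\}$ between the $j$th block and the next. This gives a sequence of
\[m(T+1)+m-1=2m^{r+1}-1\]
distinct $(r+1)$-cliques of $G'$. We show that it is an $(r+1)$-track.

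The $j$th block ends with $f_j\cup\{u_j\}$ and the next one begins with $f_j\cup\{u_{j+1}\}$. Thus the unions of consecutive terms are the sets
\begin{align}
&Q_s\cup\{u_j\} &&\text{for $1\leq s\leq T$ and $1\leq j\leq m$,}\label{eq:straight}\\
&f_j\cup\{w_j,u_i\} &&\text{for $1\leq j\leq m-1$ and $i\in\{j,j+1\}$,}\label{eq:turn}
\end{align}
all of which are $(r+2)$-cliques of $G'$.

To verify (a), let $K$ be any clique of $G'$ with at least $r+2$ vertices. It contains at most one of $u_1,\dots,u_m$, as these are pairwise non-adjacent. If $K$ contains some $w_j$, then $K\subseteq f_j\cup\{w_j,u_j,u_{j+1}\}$, and so its size forces it to have the form~\eqref{eq:turn}. Otherwise, $K$ has at least $r+1$ vertices in $V(G)$. By (a) for $G$, these vertices form some $Q_s$, and the size of $K$ forces it to have the form~\eqref{eq:straight}.

To verify (b), note that every term of the new sequence consists of some $e_t$ and one new vertex. By (b) for $G$, the only terms inside the set~\eqref{eq:straight} are $e_{s-1}\cup\{u_j\}$ and $e_s\cup\{u_j\}$. The set~\eqref{eq:turn} meets $V(G)$ in the $r$-set $f_j$, so the only terms inside it are $f_j\cup\{w_j\}$ and $f_j\cup\{u_i\}$.
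\end{proof}

For example, when $m=2$, the first step turns the path $abc$ into a graph on six vertices with the $2$-track $(au_1,\,bu_1,\,cu_1,\,cw_1,\,cu_2,\,bu_2,\,au_2)$. The six unions of consecutive terms are its only triangles.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m:=\lceil(n-k+2)/(2r)\rceil$. Then $m\geq1$ and $2r(m-1)\leq n-k+1$, that is,
\[r(2m-1)+k-r-1\leq n.\]
Applying Lemma~\ref{lem:reduction} to the graph from Lemma~\ref{lem:track} gives $M_k^r(n)\geq2m^r-2$. Together with $M_k^r(n)\leq\binom{n}{r}$, this shows that $M_k^r(n)=\Theta(n^r)$.
\end{proof}

\section{Open Problems}
\label{sec:open}

Theorem~\ref{th:main} leaves open the asymptotic value of $M_k^r(n)/\binom{n}{r}$, a problem raised in~\cite{EJKL}. Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} recently proved that this ratio is at most $\pi+o(1)$, where $\pi$ is the Tur\'an density of $K_k^r$ with one hyperedge removed. From below, Lemma~\ref{lem:track} provides $r$-tracks with $(2-o(1))(n/2r)^r$ terms in graphs on at most $n$ vertices. By Lemma~\ref{lem:reduction}, longer tracks would improve the lower bound for all $k\geq r+1$ at once, which suggests a question purely about graphs.

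\begin{question}
For fixed $r\geq3$, what is the asymptotic maximum number of terms of an $r$-track in a graph on $n$ vertices?
\end{question}

\end{document}
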